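# A short proof of the partial reflection and gluing theorems for $d$-joined graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph on at least $d+1$ vertices is $d$-joined if it is rigid in $\mathbb R^d$ and its nonadjacent globally linked pairs are exactly those connected by $d+1$ internally disjoint paths. Garamvölgyi and Jordán proved that these are the graphs whose equivalent generic realizations differ only by partial reflections. They also proved that the class is closed under adding edges and under gluing along at least $d$ vertices. We give short elementary proofs of these theorems for all $d$. The main tool is the graph of those vertex pairs whose distance is the same in two given realizations, which turns out to be chordal. Gluing reduces to the fact that partial reflections do not move a configuration lying in a hyperplane. Crossing $d$-separators in rigid graphs are excluded by writing down an infinitesimal motion.

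## 1. Introduction

A basic question of rigidity theory asks when the edge lengths of a framework determine its shape. A *framework*, or *realization* of a graph $G=(V,E)$, is a pair $(G,p)$ with $p:V\to\mathbb R^d$. It is *generic* if the coordinates of $p$ are algebraically independent over $\mathbb Q$. Two realizations are *equivalent* if they give each edge the same length, and *congruent* if they give each vertex pair the same distance. We call $G$ *globally rigid* in $\mathbb R^d$ if every realization equivalent to a generic one is congruent to it. This property has a combinatorial description in the plane [12], but none is known for $d\ge3$.

The same question can be asked about a single distance. The pair $\{u,v\}$ is *globally linked* in $G$ if $\|q(u)-q(v)\|=\|p(u)-p(v)\|$ whenever $(G,p)$ is generic and $(G,q)$ is equivalent to it [13]. Jordán and Tanigawa [14] recently characterized these pairs for $d=2$. In every dimension there is a simple obstruction, recorded by Hendrickson [11]. If at most $d$ vertices separate $u$ from $v$, we can reflect the component of $v$ in a hyperplane through these vertices that misses $p(u)$ and $p(v)$. This keeps the edge lengths and changes the distance between $u$ and $v$.

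Garamvölgyi and Jordán [10] studied the graphs in which this is the only obstruction:

$$
\{u,v\}\text{ is globally linked in }G\iff uv\in E\ \text{ or }\ \kappa(G,u,v)\ge d+1,\qquad\text{for all }u\neq v. \tag{$*$}
$$

Here $\kappa(G,u,v)$ is the maximum number of internally disjoint paths from $u$ to $v$. They call $G$ *$d$-joined* if it has at least $d+1$ vertices, is rigid in $\mathbb R^d$, and satisfies $(*)$. Their main results characterize $d$-joined graphs by partial reflections and by the number of equivalent realizations. They also show that the class is closed under edge addition and under gluing.

We reprove these results in full (Theorems 4.2, 4.4 and 4.5), together with the theorem on crossing separators that underlies them (Theorem 4.1). Beyond basic linear algebra, we use only Menger's theorem, the elimination orderings of chordal graphs, and standard facts about generic rigidity.

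The proof in [10], the only earlier one we know of, develops a calculus of sequences of partial reflections. It puts them into a normal form, shows that different normal forms act differently, and determines when sequences on two overlapping graphs are compatible. We avoid comparing sequences. Given $p$ and $q$, we consider instead the *agreement graph*, whose edges are the pairs with the same distance in both. We show that $G$ is $d$-joined exactly when each of its agreement graphs can be built by attaching vertices one at a time to cliques of size $d$. This condition is plainly preserved by adding edges to $G$. To glue two such graphs we only have to find one clique of size $d$ in their intersection, and we find it by flattening part of the configuration into a hyperplane. For crossing separators, one explicit infinitesimal motion replaces the coning and rank computations of [10].

Several ingredients have precedents.

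- The idea of specializing a rational identity at a degenerate configuration is taken from [10, Lemmas 3.10 and 3.15]. There a configuration is designed so that a sequence of reflections moves a given vertex. We only need one in which nothing moves.
- The genericity step in Lemma 3.2 is an easy instance of the vertex removal arguments of Jackson, Jordán and Szabadka [13] and Tanigawa [17].
- Our vertex orderings, and the two-way branching in Lemma 3.1, are standard in distance geometry. Power-of-two counts appear in [1, 15]. Souza, da Rocha and Lavor [16] give a rank formula for the number of realizations under a "mirror separation" hypothesis, and they too group reflections by their mirror.
- Lemma 3.4 could also be deduced from Garamvölgyi's gluing theorem for stress-linked pairs [9], which rests on the algebraic geometry of stresses. We prove it directly.

Section 2 collects the background. Section 3 contains four lemmas on reflections, from which the theorems are derived in Section 4. Section 5 has some closing remarks.

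## 2. Preliminaries

Graphs are finite and simple, and $d\ge1$ is fixed. Rigidity and global linkedness always refer to $\mathbb R^d$.

### 2.1 Separators and orderings

A set $S\subseteq V$ *separates* $u$ and $v$ if they lie in different components of $G-S$. It is a *$d$-separator* if $|S|=d$ and $G-S$ is disconnected. A $d$-separator $S$ *crosses* a $d$-separator $T$ if $T$ separates two vertices of $S$. We write $b_G(S)$ for the number of components of $G-S$, and put

$$
c_d(G)=\sum_{S\subseteq V,\ |S|=d}\bigl(b_G(S)-1\bigr).
$$

Let $\widehat G$ be the graph on $V$ in which two vertices are adjacent if no set of at most $d$ vertices separates them in $G$. By Menger's theorem, the right side of $(*)$ says that $uv$ is an edge of $\widehat G$. The definition gives

$$
G\subseteq\widehat G,\quad\text{and}\quad G-S\text{ and }\widehat G-S\text{ have the same components whenever }|S|\le d. \tag{1}
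$$

A graph is *chordal* if every cycle of length at least four has a chord.

**Lemma 2.1.** *Let $G$ be $d$-connected, with no crossing $d$-separators. Then $\widehat G$ is $d$-connected and chordal, and its $d$-separators are cliques.*

*Proof.* By (1), $\widehat G$ is $d$-connected and has the same $d$-separators as $G$. Any two nonadjacent vertices of $\widehat G$ are separated by a $d$-separator. As there are no crossings, every $d$-separator is therefore a clique of $\widehat G$.

Now take two nonconsecutive vertices on a cycle of $\widehat G$. If they are adjacent, we have a chord. Otherwise a $d$-separator contains an inner vertex of each of the two arcs between them, and these two vertices span a chord. ∎

Given an ordering $v_1,\dots,v_n$ of the vertices of a graph, let $N_i$ be the set of neighbors of $v_i$ that precede it. The ordering is *perfect* if every $N_i$ is a clique. It is a *$d$-ordering* if every $N_i$ contains a clique of size $\min(i-1,d)$. The first $d+1$ vertices of a $d$-ordering form a clique, and a $d$-ordering remains one when edges are added.

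**Theorem 2.2** (Dirac [3], Fulkerson and Gross [5]). *A graph is chordal if and only if it has a perfect ordering. In a chordal graph, the perfect ordering can be chosen to begin with any given clique.*

**Lemma 2.3.** *In a perfect ordering of a graph $H$, the set $N_i$ separates $v_i$ from every earlier vertex outside $N_i$. In particular, if $H$ is $d$-connected, then the ordering is a $d$-ordering.*

*Proof.* Suppose not, and take a shortest path in $H-N_i$ from $v_i$ to an earlier vertex. The vertex of this path that comes last in the ordering is not an inner vertex, since its two neighbors on the path would then be adjacent. So it is $v_i$. But then the second vertex of the path lies in $N_i$, a contradiction.

If $|N_i|<\min(i-1,d)$, it follows that $N_i$ is a separator with fewer than $d$ vertices. This proves the second claim. ∎

### 2.2 Congruences and reflections

A *congruence* is an isometry of $\mathbb R^d$. Two configurations with the same pairwise distances differ by a congruence, which is unique if they contain $d+1$ affinely independent points.

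For a set $A=\{a_1,\dots,a_d\}$ of affinely independent points, let $\rho_A$ be the reflection in the hyperplane they span. Explicitly,

$$
\rho_A(x)=x-2\,\frac{\langle x-a_1,\nu\rangle}{\|\nu\|^2}\,\nu, \tag{2}
$$

where $\nu$ is the vector of signed maximal minors of the matrix $(a_2-a_1,\dots,a_d-a_1)$, and $\nu=1$ if $d=1$. This is a rational expression over $\mathbb Q$ whose denominator is nonzero exactly when $A$ is affinely independent.

For $Y\subseteq V$, let $\mathbb Q(p(Y))$ be the field generated by the coordinates of the points $p(y)$, $y\in Y$. We use two elementary facts.

**(T)** *Suppose that $\|x-a\|=\|y-a\|$ for all $a\in A$. If $A$ contains $d+1$ affinely independent points, then $y=x$. If $A$ consists of $d$ affinely independent points, then $y\in\{x,\rho_A(x)\}$.*

Indeed, if $x\ne y$, then $A$ lies in the hyperplane bisecting the segment $xy$.

**(G)** *Let $p$ be generic. Suppose that the points $p(v)$, $v\notin Y$, satisfy a rational equation with coefficients in $\mathbb Q(p(Y))$. Then the equation stays true when these points are moved to any positions at which its denominators are nonzero.*

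Indeed, their coordinates are algebraically independent over $\mathbb Q(p(Y))$, so clearing denominators gives a polynomial identity.

### 2.3 Rigid graphs and globally linked pairs

A graph $G$ is *rigid* if, for generic $p$, all equivalent realizations sufficiently close to $(G,p)$ are congruent to it. An *infinitesimal motion* of $(G,p)$ is a map $m:V\to\mathbb R^d$ such that

$$
\langle p(u)-p(v),\,m(u)-m(v)\rangle=0 \tag{3}
$$

for every edge $uv$. We write $\mathcal E(G,p)$ for the set of all $q$ such that $(G,q)$ is equivalent to $(G,p)$, and $c(G,p)$ for the number of congruence classes in this set.

**Theorem 2.4** (see Asimow and Roth [2] and Whiteley [18]). *Let $(G,p)$ be generic, with $|V|\ge d+1$.*

*(a) If $G$ is rigid, then it is $d$-connected, and every infinitesimal motion of $(G,p)$ satisfies (3) for all pairs $u,v\in V$.*

*(b) If $G$ is not rigid, then $(G,p)$ has a continuous motion within $\mathcal E(G,p)$ that changes some distance. Hence $c(G,p)$ is uncountable.*

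The *agreement graph* of $p,q:V\to\mathbb R^d$ is the graph $\Gamma(p,q)$ on $V$ whose edges are the pairs $uv$ with $\|p(u)-p(v)\|=\|q(u)-q(v)\|$. Thus $q\in\mathcal E(G,p)$ means that $G\subseteq\Gamma(p,q)$.

By Hendrickson's observation, the forward implication in $(*)$ always holds. Therefore

$$
G\text{ satisfies }(*)\iff\widehat G\subseteq\Gamma(p,q)\ \text{ for all generic }p\text{ and all }q\in\mathcal E(G,p). \tag{4}
$$

## 3. Sequences of partial reflections

### 3.1 Reduced sequences

Let $S$ be a $d$-separator of $G$, and let $X$ be the union of some, but not all, components of $G-S$. If $p(S)$ is affinely independent, the *partial reflection* of $X$ along $S$ applies $\rho_{p(S)}$ to the points of $X$ and leaves the other points in place. It preserves all edge lengths.

As in [10], a possibly empty sequence of partial reflections is *reduced* if its separators are distinct and pairwise noncrossing. By (1), the graphs $G$ and $\widehat G$ have the same partial reflections and the same reduced sequences, and $c_d(G)=c_d(\widehat G)$.

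**Lemma 3.1.** *Let $H$ be $d$-connected and chordal, and let $p$ be generic. Then $c(H,p)=2^{c_d(H)}$, and every congruence class in $\mathcal E(H,p)$ is reached from $p$ by a reduced sequence.*

*Proof.* Fix a perfect ordering of $H$. It is a $d$-ordering by Lemma 2.3. Let $K=\{v_1,\dots,v_{d+1}\}$ and

$$
I=\{i\ge d+2:\ |N_i|=d\}.
$$

For $i\in I$, let $X_i$ be the component of $H-N_i$ containing $v_i$. By Lemma 2.3, $v_i$ is the first vertex of $X_i$, so $X_i$ misses $K$.

Conversely, let $|S|=d$. Exactly one component of $H-S$ meets the clique $K$. If $v_i$ is the first vertex of any other component, then $N_i\subseteq S$, so $i\in I$, $N_i=S$, and the component is $X_i$. Hence $|I|=c_d(H)$.

For $J\subseteq I$, let $p_J$ be obtained from $p$ by reflecting $X_i$ along $N_i$ for each $i\in J$, in increasing order. Cliques keep their shape throughout. So the $i$-th reflection is defined and moves $v_i$, while it fixes all earlier vertices. It follows that $p_J$ and $p_{J'}$ differ at $v_i$, where $i$ is the least element of $J\triangle J'$. Since all the $p_J$ agree with $p$ on $K$, they are pairwise noncongruent.

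Now let $q\in\mathcal E(H,p)$. After a congruence, $q=p$ on $K$. Suppose that $r\in\mathcal E(H,p)$ agrees with $q$ on $v_1,\dots,v_{i-1}$, where $i\ge d+2$. By (T), either $r(v_i)=q(v_i)$, or $i\in I$ and reflecting $X_i$ takes $r(v_i)$ to $q(v_i)$. Starting from $r=p$, we find that $q=p_J$ for some $J$. Thus $c(H,p)=2^{|I|}$.

It remains to make the sequences reduced. If $i<j$ lie in $I$ and $N_i=N_j$, then moving $v_j$ to the place just after $v_i$ changes no vertex's set of earlier neighbors. So we may choose the ordering such that indices in $I$ with equal $N_i$ are consecutive. Successive reflections of different components along the same separator merge into one partial reflection. After merging, the separators are distinct, and they do not cross because they are cliques. ∎

### 3.2 Agreement graphs

In this subsection $p$ is generic, $q$ is arbitrary, and $v_1,\dots,v_n$ is a $d$-ordering of $\Gamma=\Gamma(p,q)$, with $n\ge d+1$. The sets $N_i$ are taken in $\Gamma$. Applying a congruence to $q$, we assume that $q=p$ on $v_1,\dots,v_d$.

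**Lemma 3.2.** *For each $i$ there is a congruence $\alpha_i$ such that*

$$
q(w)=\alpha_i(p(w))\qquad\text{for all }w\in N_i\cup\{v_i\},
$$

*and $\alpha_i$ is a product of reflections $\rho_{p(S)}$ with $S\subseteq\{v_1,\dots,v_{i-1}\}$. In particular, the ordering is perfect, and the coordinates of $q(v_i)$ lie in $\mathbb Q(p(v_1),\dots,p(v_i))$.*

*Proof.* We use induction on $i$. For $i\le d$, take the identity. For $i>d$, let $S\subseteq N_i$ be a clique of size $d$, and let $v_k$ be its last vertex. Then $S\subseteq N_k\cup\{v_k\}$, so $q=\alpha_k\circ p$ on $S$. By (T), the point $\alpha_k^{-1}(q(v_i))$ is $p(v_i)$ or its image under $\rho_{p(S)}$. Hence $q(v_i)=\alpha_i(p(v_i))$ for one of the choices $\alpha_i=\alpha_k$ and $\alpha_i=\alpha_k\circ\rho_{p(S)}$.

Let $w\in N_i$, and put $z=\alpha_i^{-1}(q(w))$. By induction and (2), the coordinates of $z$ lie in $\mathbb Q(p(v_1),\dots,p(v_{i-1}))$. Since $wv_i$ is an edge of $\Gamma$, the equation

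$$
\|x-z\|^2=\|x-p(w)\|^2
$$

holds at $x=p(v_i)$. By (G) it holds for every $x$, and taking $x=p(w)$ gives $z=p(w)$.

Thus $q=\alpha_i\circ p$ on $N_i\cup\{v_i\}$, which also shows that $N_i$ is a clique of $\Gamma$. ∎

**Lemma 3.3.** *Any two nonadjacent vertices of $\Gamma$ are separated in $\Gamma$ by $d$ vertices.*

*Proof.* Let $v_i$ be nonadjacent to an earlier vertex $u$. Then $i\ge d+2$ and $|N_i|\ge d$. We show by induction on $i$ that $u$ and $v_i$ are separated by $d$ vertices that precede $v_i$. If $|N_i|=d$, then $N_i$ is such a set, by Lemmas 3.2 and 2.3.

Suppose that $|N_i|\ge d+1$. If $u$ were adjacent to all of $N_i$, then (T) would give $q(u)=\alpha_i(p(u))$, and $u$ would be adjacent to $v_i$. So $u$ is nonadjacent to some $w\in N_i$. By induction, $d$ vertices preceding $v_i$ separate $u$ from $w$. Since $wv_i$ is an edge, they also separate $u$ from $v_i$. ∎

### 3.3 Partial reflections and gluing

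**Lemma 3.4.** *Let $p$ be generic, let $q$ be arbitrary, and put $\Gamma=\Gamma(p,q)$. Let $V_1,V_2$ be sets of at least $d+1$ vertices such that $\Gamma[V_1]$ and $\Gamma[V_2]$ have $d$-orderings. Then $W=V_1\cap V_2$ contains a clique of $\Gamma$ of size $\min(|W|,d)$.*

*Proof.* Let $C$ consist of the first $\min(|W|,d)$ vertices of $W$ in the ordering of $V_1$. Let $U$ be the shortest initial segment of this ordering that contains $C$, so that $U\cap V_2=C$. Take $u,v\in C$ and put $\delta=\|q(u)-q(v)\|^2$.

Lemma 3.2, applied to $V_2$, shows that $\delta\in\mathbb Q(p(V_2))$. Applied to $V_1$, it gives

$$
\delta=\|\alpha(p(u))-\beta(p(v))\|^2, \tag{5}
$$

where $\alpha$ and $\beta$ are products of reflections $\rho_{p(S)}$ with $S\subseteq U$. By (2), we may regard (5) as a rational equation over $\mathbb Q(p(V_2))$ in the positions of the vertices of $U-V_2$.

Since $|C|\le d$, some hyperplane $\Pi$ contains $p(C)$. Move the vertices of $U-V_2$ into $\Pi$, in such a way that any $d$ points of $U$ are still affinely independent. By (G), equation (5) remains true. But now each reflection in it is the reflection in $\Pi$, which fixes $p(u)$ and $p(v)$. Hence $\delta=\|p(u)-p(v)\|^2$, and $C$ is a clique. ∎

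## 4. Local connectivity and globally linked pairs

### 4.1 Characterizations

We begin with [10, Theorem 4.2]. Its planar case is due to Jackson and Jordán [12].

**Theorem 4.1.** *A rigid graph on at least $d+1$ vertices has no crossing $d$-separators.*

*Proof.* Let $G$ be rigid, hence $d$-connected, and suppose that the $d$-separator $T$ separates two vertices of the $d$-separator $S$. Each of these two vertices has a neighbor in every component of $G-S$, so $T$ meets every such component. We can therefore write

$$
V=A_1\cup A_2=B_1\cup B_2,\qquad A_1\cap A_2=S,\qquad B_1\cap B_2=T,
$$

where every edge lies in some $A_i\cap B_j$, and all the sets $T-A_i$ and $S-B_j$ are nonempty.

Fix a generic $p$, and identify each vertex with its position. Let $s$ and $t$ be nonzero affine functions vanishing on $S$ and on $T$, respectively. As $S$ is affinely independent, some affine function $f_1$ equals $0$ on $S\cap B_1$ and equals $t$ on $S\cap B_2$. Put $f_2=f_1-t$, and define $g_1,g_2$ symmetrically. Then

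$$
f_1-f_2=t,\quad f_j=0\text{ on }S\cap B_j,\qquad\qquad g_1-g_2=s,\quad g_i=0\text{ on }T\cap A_i.
$$

Define

$$
m(v)=g_i(v)\,\nabla f_j-f_j(v)\,\nabla g_i\qquad\text{for }v\in A_i\cap B_j.
$$

On $S\cap B_j$ we have $f_j=0$ and $g_1=g_2$, so the value does not depend on $i$. Likewise, on $T\cap A_i$ it does not depend on $j$. Hence $m$ is well defined.

For an affine function $f$ we have $\langle u-v,\nabla f\rangle=f(u)-f(v)$. So if $u,v\in A_i\cap B_j$, the two terms of $m$ contribute opposite amounts to $\langle u-v,m(u)-m(v)\rangle$. Thus $m$ is an infinitesimal motion, and by Theorem 2.4(a) it satisfies (3) for all pairs.

Take $u\in S-B_2$ and $v\in S-B_1$. Then $m(u)=g_1(u)\nabla f_1$ and $m(v)=g_1(v)\nabla f_2$. Also $f_1(u)=f_2(v)=0$, $f_1(v)=t(v)$ and $f_2(u)=-t(u)$. So (3) reads

$$
g_1(v)\,t(u)-g_1(u)\,t(v)=0.
$$

Since this holds for all such $u$ and $v$, the ratio $g_1/t$ takes a single value $\lambda$ on $S-T$. Then $g_1-\lambda t$ vanishes on $S\cup(T\cap A_1)$. This set has at least $d+1$ points, so $g_1=\lambda t$.

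For $w\in T-A_1$ we now get $s(w)=g_1(w)-g_2(w)=0$. This is impossible, because $w\notin S$ and $p$ is generic. ∎

The next theorem contains [10, Theorems 4.5 and 4.6]. Condition (e) is the one we use for the constructions.

**Theorem 4.2.** *Let $G$ have at least $d+1$ vertices. Then $c(G,p)\ge2^{c_d(G)}$ for every generic $p$. Moreover, the following are equivalent.*

*(a) $G$ is $d$-joined.*

*(b) For every generic $p$, each $q\in\mathcal E(G,p)$ is congruent to the image of $p$ under a reduced sequence of partial reflections of $G$.*

*(c) The same holds with arbitrary sequences of partial reflections in place of reduced ones.*

*(d) $c(G,p)=2^{c_d(G)}$ for every generic $p$.*

*(e) For every generic $p$ and every $q\in\mathcal E(G,p)$, the graph $\Gamma(p,q)$ has a $d$-ordering.*

*Proof.* Each of (b)–(e) implies that $c(G,p)$ is countable. For (e) this follows from Lemma 3.2, since $\mathbb Q(p(V))$ is countable. So if $G$ is not rigid, Theorem 2.4(b) shows that the inequality holds and that all five conditions fail.

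Assume that $G$ is rigid. By Theorem 4.1 and Lemma 2.1, $\widehat G$ is $d$-connected and chordal. We have $\mathcal E(\widehat G,p)\subseteq\mathcal E(G,p)$, and by (4), condition (a) says that equality holds for every generic $p$.

By Lemma 3.1, $\mathcal E(\widehat G,p)$ consists of $2^{c_d(G)}$ congruence classes, each reached by a reduced sequence. No sequence leaves $\mathcal E(\widehat G,p)$, because partial reflections of $G$ are partial reflections of $\widehat G$. This proves the inequality and the equivalence of (a)–(d).

If (a) holds, then $\widehat G\subseteq\Gamma(p,q)$, so a perfect ordering of $\widehat G$ is a $d$-ordering of $\Gamma(p,q)$. Conversely, assume (e). By Lemma 3.3, any two nonadjacent vertices of $\Gamma(p,q)$ are separated by $d$ vertices in $\Gamma(p,q)$, and hence in its subgraph $G$. Thus $\widehat G\subseteq\Gamma(p,q)$, which gives (a). ∎

The other characterizations in [10], namely Theorem 4.3 and Corollary 4.4 there, follow quickly. Let $\operatorname{cl}(G)$ be the graph on $V$ formed by the globally linked pairs of $G$. The *$(d+1)$-blocks* of a graph $H$ are the maximal cliques of $\widehat H$. They are all cliques of $H$ exactly when $\widehat H=H$.

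**Corollary 4.3.** *The following are equivalent.*

*(a) $G$ is $d$-joined.*

*(b) $G$ is $d$-connected, has no crossing $d$-separators, and satisfies $(*)$.*

*(c) $\operatorname{cl}(G)$ is $d$-connected, and its $d$-separators and $(d+1)$-blocks are cliques.*

*(d) $\operatorname{cl}(G)$ is $d$-connected and chordal.*

*Proof.* Theorem 4.1 gives (a)⇒(b). Under (b) we have $\operatorname{cl}(G)=\widehat G$, so (c) follows from (1) and Lemma 2.1. Under (c), the graph $H=\operatorname{cl}(G)$ has no crossing $d$-separators and equals $\widehat H$, so Lemma 2.1 gives (d). Under (d), $\operatorname{cl}(G)$ has a $d$-ordering and is contained in every graph $\Gamma(p,q)$ occurring in Theorem 4.2(e). This gives (a). ∎

### 4.2 Constructions

We now obtain [10, Theorems 4.7 and 4.8, Corollary 4.9].

**Theorem 4.4.** *If $G$ is $d$-joined and $u,v\in V$ are nonadjacent, then $G+uv$ is $d$-joined.*

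*Proof.* Since $\mathcal E(G+uv,p)\subseteq\mathcal E(G,p)$, condition (e) of Theorem 4.2 passes from $G$ to $G+uv$. ∎

**Theorem 4.5.** *Let $G=G_1\cup G_2$, where $G_1=(V_1,E_1)$ and $G_2=(V_2,E_2)$ are $d$-joined. Then $G$ satisfies $(*)$. If $|V_1\cap V_2|\ge d$, then $G$ is $d$-joined.*

*Proof.* Let $p$ be generic, let $q\in\mathcal E(G,p)$, and put $\Gamma=\Gamma(p,q)$ and $W=V_1\cap V_2$. By Theorem 4.2(e), both $\Gamma[V_1]$ and $\Gamma[V_2]$ have $d$-orderings. By Lemma 3.4, $W$ contains a clique $C$ of $\Gamma$ of size $\min(|W|,d)$.

Suppose first that $|W|\ge d$. The graph $\Gamma[V_2]$ is chordal by Lemma 3.2, and it is $d$-connected because it contains $G_2$. By Theorem 2.2 and Lemma 2.3, it has a $d$-ordering that begins with $C$. List $V_1$ in its own $d$-ordering, followed by $V_2-V_1$ in the ordering just chosen. Each vertex of $V_2-V_1$ still has a clique of $d$ earlier neighbors, so this is a $d$-ordering of $\Gamma$. Hence $G$ is $d$-joined by Theorem 4.2, and in particular it satisfies $(*)$.

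Now suppose that $|W|<d$, so that $W$ is a clique of $\Gamma$. Let $u,v$ be nonadjacent in $\Gamma$. By (4), it suffices to separate them in $G$ by at most $d$ vertices. If neither $V_i$ contains both, then $W$ separates them.

Otherwise, say $u,v\in V_1$. Lemma 3.3 gives a set $S$ of $d$ vertices separating them in $\Gamma[V_1]$. A path from $u$ to $v$ in $G-S$ can leave and re-enter $V_1$ only through $W$. Replacing each such excursion by an edge of the clique $W$ would give a path from $u$ to $v$ in $\Gamma[V_1]-S$. So $S$ separates $u$ and $v$ in $G$ as well. ∎

### 4.3 Examples

Theorem 4.2(e) shows at once that two kinds of graphs on at least $d+1$ vertices are $d$-joined.

- Globally rigid graphs, because their agreement graphs are complete.
- Graphs that themselves have a $d$-ordering. These include all graphs with a $d$-connected chordal spanning subgraph, such as the braced maximal outerplanar graphs of [8] when $d=2$.

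By Theorem 4.5, any graph built from these by repeatedly gluing along at least $d$ vertices is $d$-joined. By $(*)$, such a graph is globally rigid exactly when it is $K_{d+1}$ or is $(d+1)$-connected. This recovers [10, Theorem 4.10].

For graphs with a $d$-ordering and $d\ge2$, this criterion for global rigidity also follows from a result of Dubin and Peled on weakly saturated graphs [4, Corollary 3.2]. That result does not address individual pairs.

## 5. Concluding remarks

The assumption in Theorem 4.5 that $G_1$ and $G_2$ are rigid cannot be dropped, as an example in [10, Section 5.2] shows. In our proof it serves to make $\widehat{G_1}$ and $\widehat{G_2}$ chordal, and hence to supply the two $d$-orderings.

Condition (e) of Theorem 4.2 is geometric and does not give a recognition algorithm. Global rigidity can be tested by a randomized algorithm in every dimension, using the stress characterization of [6, 7]. The $2$-joined graphs can be recognized in polynomial time [14]. We know of no such algorithm for $d$-joined graphs when $d\ge3$.

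## References

[1] G. Abud, J. Alencar, C. Lavor, L. Liberti and A. Mucherino, An impossible utopia in distance geometry, arXiv:2110.01231.

[2] L. Asimow and B. Roth, The rigidity of graphs, *Trans. Amer. Math. Soc.* 245 (1978), 279–289.

[3] G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.

[4] O. Dubin and Y. Peled, On the structure of minimally $K_r$-weakly saturated graphs, arXiv:2612.01128.

[5] D. R. Fulkerson and O. A. Gross, Incidence matrices and interval graphs, *Pacific J. Math.* 15 (1965), 835–855.

[6] R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005), 549–563.

[7] S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, *Amer. J. Math.* 132 (2010), 897–939.

[8] D. Garamvölgyi and T. Jordán, Globally linked pairs in braced maximal outerplanar graphs, *Proc. CCCG 2022*, Toronto.

[9] D. Garamvölgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.

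[10] D. Garamvölgyi and T. Jordán, Partial reflections and globally linked pairs in rigid graphs, arXiv:2305.03412.

[11] B. Hendrickson, Conditions for unique graph realizations, *SIAM J. Comput.* 21 (1992), 65–84.

[12] B. Jackson and T. Jordán, Connected rigidity matroids and unique realizations of graphs, *J. Combin. Theory Ser. B* 94 (2005), 1–29.

[13] B. Jackson, T. Jordán and Z. Szabadka, Globally linked pairs of vertices in equivalent realizations of graphs, *Discrete Comput. Geom.* 35 (2006), 493–512.

[14] T. Jordán and S. Tanigawa, Characterizing globally linked pairs in graphs, arXiv:2603.25428.

[15] L. Liberti, B. Masson, J. Lee, C. Lavor and A. Mucherino, On the number of solutions of the discretizable molecular distance geometry problem, arXiv:1010.1834.

[16] M. Souza, W. da Rocha and C. Lavor, Counting realizations in the combinatorial discretizable distance geometry problem, arXiv:2607.27213.

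[17] S. Tanigawa, Sufficient conditions for the global rigidity of graphs, *J. Combin. Theory Ser. B* 113 (2015), 123–140.

[18] W. Whiteley, Some matroids from discrete applied geometry, in *Matroid Theory*, Contemp. Math. 197, Amer. Math. Soc., 1996, 171–311.
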